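\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle \xi,#1\rangle}
\DeclareMathOperator{\prox}{prox}

\title{Exact Worst-Case Rates of Least Squares Estimators\\ in Multivariate Convex Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the worst-case squared-error risk of Least Squares Estimators (LSEs) of a convex function of $d\ge4$ variables. It has order $\sqrt{(\log n)/n}$ when $d=4$ and $n^{-2/d}$ when $d\ge5$. This holds for (i) Lipschitz convex functions on any convex body, in random or fixed design, and (ii) bounded convex functions on a polytope, or on any body satisfying an integrability condition, in random design. In the usual random-design Gaussian model, these LSEs on polytopes are therefore minimax rate optimal precisely when $d\le3$. The earlier lower bounds of Kur, Gao, Guntuboyina and Sen lose a power of $\log n$ and require $d\ge5$ and Gaussian errors. Ours require only a finite variance, hold on every open subset of the domain, and also cover the unrestricted convex LSE. The upper bound in dimension four rests on an inequality that bounds the $L_2$ distance between two convex functions by the distance between their Moreau envelopes.
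\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact order of the worst-case risk of the Least Squares Estimators (LSEs) used in multivariate convex regression, and with it the dimensions in which they are minimax rate optimal. Kur, Gao, Guntuboyina and Sen \cite{KGGS} proved that these estimators are suboptimal for $d\ge5$ and identified their risk up to powers of $\log n$. We remove the logarithmic losses and show that suboptimality already begins at $d=4$.

Let $\Omega\subset\R^d$ be a convex body that lies in the unit ball and has the origin in its interior. An unknown convex function $f:\Omega\to\R$ is observed through
\[
Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n .
\]
We write $|\cdot|$ for volume. All cubes and boxes are axis-parallel. Two assumptions are in force throughout.
\begin{itemize}
\item[(E)] The errors are i.i.d., independent of the design, with mean zero and variance $\sigma^2\in(0,\infty)$. We put $\kappa=\E|\xi_1|/\sigma$.
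\item[(D)] The design points are independent points of $\Omega$, with average law $P=n^{-1}\sum_i\P(X_i\in\cdot)$. For a constant $A\ge1$, every cube $Q$ of side at least $An^{-1/d}$ satisfies $P(Q)\le A|Q|$, and also $P(Q)\ge|Q|/A$ if $Q\subseteq\Omega$.
\end{itemize}
Assumption (D) covers both settings of \cite{KGGS}. In \emph{random design} the $X_i$ are i.i.d.\ with a density between $1/A$ and $A$ on $\Omega$. In \emph{fixed design} they enumerate the points of a fine regular grid in $\Omega$, and $P$ is their empirical distribution.

Fix $L,B>0$. We consider four function classes:
\begin{enumerate}
\item $\C(\Omega)$, all convex functions on $\Omega$;
\item $\C_L(\Omega)$, those that are $L$-Lipschitz;
\item $\C^B(\Omega)$, those bounded by $B$ in absolute value;
\item $\C_L^B(\Omega)=\C_L(\Omega)\cap\C^B(\Omega)$.
\end{enumerate}
The LSE $\hat f_n(\F)$ is any measurable minimizer of $\sum_i(Y_i-g(X_i))^2$ over $g\in\F$. The loss on a set $U$, and the worst-case risk of the LSE, are
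\[
\ell_U^2(g,f)=\int_U(g-f)^2\,dP,\qquad R_n(\F)=\sup_{f\in\F}\E_f\,\ell_\Omega^2(\hat f_n(\F),f).
\]

Table \ref{tab} lists the known rates for $\C_L^B(\Omega)$ and $\C_L(\Omega)$, and for $\C^B(\Omega)$ when $\Omega$ is a polytope. The upper bounds come from the entropy estimates of Bronshtein \cite{Br} and Gao and Wellner \cite{GW}, inserted in the general theory of \cite{BM,vdG}. The table shows them in the form given by Han and Wellner \cite[Section 3.2]{HW}; see \cite{BGS,Lim} for the Lipschitz classes. The lower bound for $d\ge5$ is \cite[Theorem 3.1]{KGGS}. For $d=4$ we know of no earlier lower bound beyond the minimax rate.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Dimension & Minimax rate & Earlier lower bound & Earlier upper bound & This paper\\ \hline
$d\le3$ & $n^{-4/(d+4)}$ & $n^{-4/(d+4)}$ & $n^{-4/(d+4)}$ & \\ \hline
$d=4$ & $n^{-1/2}$ & $n^{-1/2}$ & $n^{-1/2}\log n$ & $n^{-1/2}(\log n)^{1/2}$\\ \hline
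$d\ge5$ & $n^{-4/(d+4)}$ & $n^{-2/d}(\log n)^{-4(d+1)/d}$ & $n^{-2/d}$ & $n^{-2/d}$\\ \hline
\end{tabular}
\caption{Bounds on $R_n(\F)$ for Gaussian errors and random design. The last column gives the exact order.}
\label{tab}
\end{table}

To describe our results, set $\rho(m)=1$ for $0<m\le1$, and for $m\ge1$ set
\begin{equation}\label{rho}
\rho(m)=\begin{cases}\sqrt{\log(em)/m},& d=4,\\ m^{-2/d},& d\ge5.\end{cases}
\end{equation}
We prove that $R_n(\F)\asymp\rho(n)$ in all the cases of Table \ref{tab} with $d\ge4$. Both bounds are new for $d=4$. For $d\ge5$ the lower bound is new, and the upper bound extends the known one to errors with only two moments.

The lower bound (Theorem \ref{lower}) holds for all four classes, every convex body, both designs, and the loss on any open subset of $\Omega$. It therefore answers two questions left open in \cite[Sections 5.4 and 5.5]{KGGS}: suboptimality persists for non-Gaussian errors, and it persists in the interior of the domain. We also show that it occurs at a function that does not depend on $n$ (Corollary \ref{single}).

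The true function in our lower bound is a piecewise affine approximation of a quadratic, a choice that is due to \cite{KGGS}. The analysis is different. The proof in \cite{KGGS} goes through Chatterjee's variational formula \cite{Ch}, which is global and Gaussian. We work with one affine piece at a time. If the LSE were close to the truth near that piece, then its maximum with a suitably corrugated paraboloid would fit the data strictly better. Local perturbations have been used to study LSEs in \cite{GJW,DFJ,SZ}, and recently by Peng \cite{Pe}, who obtains sup-norm upper and lower bounds for the LSE over Lipschitz functions.

The factor $\sqrt{\log n}$ in dimension four has the same origin as the one in the planar matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. We adapt their multiscale construction for the lower bound, and the ellipsoid method presented in \cite[Chapter 4]{Ta} for the upper bound. The obstacle to the ellipsoid method is that second derivatives of convex functions are only measures, so the class lies in no $H^2$ ball. We overcome it by showing that the class is a contraction of a subset of such a ball.

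\subsection{Paper outline}
Section \ref{sec:minimax} gives the minimax benchmarks and Section \ref{sec:lse} the results on LSEs. Section \ref{sec:sketch} states the main ingredients of the proofs, and Section \ref{sec:disc} discusses consequences and open cases. Complete proofs are in the appendices.

\subsection{A note on constants}
The letters $c,C$ denote positive constants that may change between occurrences and never depend on $n$. In the lower bounds they depend only on $d,A,\kappa$. In the upper bounds on risks they may depend on $d,A,\sigma,L,B$. We write $C_d$ for a constant depending on $d$ only. Implied constants in $\asymp$ and $O(\cdot)$ may also depend on $\Omega$.

\section{Minimax Rates for Convex Regression}\label{sec:minimax}

Let $\mathfrak R_n(\F)=\inf_{\check f}\sup_{f\in\F}\E_f\ell^2_\Omega(\check f,f)$, the infimum being over all estimators. For Gaussian errors, the minimax rates in Table \ref{tab} are proved in \cite{BGS,HW,KGGS}. We need upper bounds under (E) alone, and on general domains.

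The shape of the domain enters through Macbeath's function \cite{Ma,BL}
\[
v(x)=|K_x|,\qquad K_x=(\Omega-x)\cap(x-\Omega).
\]
The condition that will replace the assumption that $\Omega$ is a polytope is
\begin{equation}\label{V}
\int_\Omega v(x)^{-2/d}\,dx<\infty. \tag{V}
\end{equation}

\begin{proposition}\label{minimax}
Let $d\ge4$. Under \textup{(E)} and \textup{(D)}, $\mathfrak R_n(\C_L^B(\Omega))\le Cn^{-4/(d+4)}$. In random design the same bound holds for $\C_L(\Omega)$, and
\begin{equation}\label{mmB}
\mathfrak R_n(\C^B(\Omega))\le C\int_\Omega\min\{1,(nv(x))^{-4/(d+4)}\}\,dx .
\end{equation}
Under \eqref{V} the right side of \eqref{mmB} is $o(\rho(n))$. Every polytope satisfies \eqref{V}, and for a polytope the right side is $O(n^{-4/(d+4)})$.
\end{proposition}

\section{LSE Rates for Convex Regression}\label{sec:lse}

\subsection{Lower bounds}
Put $b=\min(L,B)/2$. Let $\varphi_h$ be the piecewise linear interpolant of $t^2/4$ at the odd multiples of $h$, and let
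\[
f_h(x)=b\sum_{j=1}^d\varphi_h(x_j).
\]
Since $0\le\varphi_h(t)\le(t^2+h^2)/4$ and $|\varphi_h'(t)|\le(|t|+h)/2$, we have $f_h\in\C_b^b(\Omega)$ for $h\le d^{-1/2}$.

\begin{theorem}\label{lower}
Let $d\ge4$ and assume \textup{(E)} and \textup{(D)}. There are $c,\gamma>0$, depending only on $d,A,\kappa$, with the following property. Define $h_n$ by $h_n^4=\gamma\sigma\rho(n)/b$. Let $\F$ be any of the four classes, let $U\subseteq\Omega$ be open and nonempty, and let $f\in\C_b^b(\Omega)$ agree with $f_{h_n}$ on $U$. Then
\[
\E_f\,\ell_U^2(\hat f_n(\F),f)\ \ge\ c\,\sigma\,b\,|U|\,\rho(n)
\]
for all $n$ above a threshold that depends only on $d,A,\kappa,\sigma/b$ and $U$.
\end{theorem}

Take $U$ to be the interior of $\Omega$ and $L=B$. For $d\ge5$ this gives the bounds of \cite[Theorems 3.1 and 3.4]{KGGS}, with the same dependence on $\sigma$, $L$ and $B$, and without the factor $(\log n)^{-4(d+1)/d}$.

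The function $f_{h_n}$ changes with $n$. A single function is almost as unfavourable.

\begin{corollary}\label{single}
Let $d\ge4$, let the design be random, and let $\epsilon_n>0$ tend to zero. There is one function $f\in\C_L^B(\Omega)$ such that, for each of the four classes,
\[
\limsup_{n\to\infty}\frac{\E_f\,\ell_\Omega^2(\hat f_n(\F),f)}{\epsilon_n\rho(n)}=\infty .
\]
\end{corollary}

\subsection{Upper bounds and exact rates}

\begin{theorem}\label{upper}
Let $d\ge4$ and $n\ge A^d$. Under \textup{(E)} and \textup{(D)}, $R_n(\F)\le C\rho(n)$ for $\F=\C_L^B(\Omega)$ and for $\F=\C_L(\Omega)$. In random design, every convex body $\Omega$ satisfies
\begin{equation}\label{upB}
R_n(\C^B(\Omega))\le C\int_\Omega\rho(nv(x))\,dx\le 4C\rho(n)\int_\Omega v(x)^{-2/d}\,dx .
\end{equation}
\end{theorem}

Theorems \ref{lower} and \ref{upper} and Proposition \ref{minimax} combine as follows.

\begin{corollary}\label{exact}
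Let $d\ge4$, assume \textup{(E)}, and let the design be random. Let $\F$ be $\C_L^B(\Omega)$ or $\C_L(\Omega)$ for any $\Omega$, or $\C^B(\Omega)$ for $\Omega$ satisfying \eqref{V}. Then
\[
R_n(\F)\asymp\begin{cases}\sqrt{(\log n)/n},&d=4,\\ n^{-2/d},&d\ge5,\end{cases}
\qquad\text{and}\qquad \frac{R_n(\F)}{\mathfrak R_n(\F)}\to\infty .
\]
For the two Lipschitz classes, $R_n(\F)$ has the same order in fixed design.
\end{corollary}

With the classical first row of Table \ref{tab}, this shows that in the setting of that table the LSE is rate optimal if and only if $d\le3$.

\section{Proof Sketches for Results in Section \ref{sec:lse}}\label{sec:sketch}

From now on $d\ge4$. Put $I=[-1,1]^d$, $\K=\C_1^1(I)$ and $\omega(m)=m\rho(m)$. The function $\rho$ is nonincreasing, $\omega$ is nondecreasing, and \eqref{rho} gives
\begin{equation}\label{scal}
\rho(sm)\le s^{-2/d}\rho(m),\qquad \omega(sm)\le\sqrt s\,\omega(m)\qquad(0<s\le1\le m).
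\end{equation}
Also $\sqrt m=o(\omega(m))$ as $m\to\infty$.

Let $Z_1,\dots,Z_n$ be independent points of $\R^d$, independent of the errors. Their \emph{intensity} is $\mu=\sum_i\P(Z_i\in\cdot)$, and we write $\ip{g}_S=\sum_{i:Z_i\in S}\xi_ig(Z_i)$. A measure $\mu$ is \emph{$(m,\delta)$-bounded} if $\mu(Q)\le m|Q|$ for every cube $Q$ of side at least $\delta$.

\subsection{The complexity of convex functions}
Both theorems use the following bound.

\begin{proposition}\label{width}
Let $S\subseteq I$ be a Borel set and $0\le\delta\le1$. If the restriction of the intensity to $S$ is $(m,\delta)$-bounded, then
\[
\E\sup_{f\in\K}|\ip{f}_S|\le C_d\,\sigma\big\{\omega(m)+\sqrt m\,\log_+(m\delta^d)\big\}.
\]
\end{proposition}

For $d=4$ the entropy integral gives only $\sqrt m\log m$. To do better we use the Moreau envelope
\[
Mf(y)=\min_{x\in\R^d}\{f(x)+\tfrac12\|x-y\|^2\}.
\]

\begin{lemma}\label{moreau}
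Let $f,g:\R^d\to\R$ be convex and $1$-Lipschitz. Then
\[
\|f-g\|_{L_2(I)}\le\|Mf-Mg\|_{L_2(2I)} .
\]
If $\mu$ is an $(m,\delta)$-bounded measure on $I$ with $0<\delta\le1$, then
\[
\|f-g\|^2_{L_2(\mu)}\le C_d\,m\big\{\|Mf-Mg\|^2_{L_2(3I)}+\delta^4\big\}.
\]
\end{lemma}

Moreau envelopes have bounded second derivatives, so their Fourier coefficients lie in an ellipsoid. Chaining on an ellipsoid adds the contributions of the $\log m$ scales in $\ell_2$ rather than in $\ell_1$. Passing to $Mf$ is the analogue for functions of passing to a parallel body, the device behind the sup-norm entropy bounds of Dudley \cite{Du} and Bronshtein \cite{Br}. What we add is its effect on $L_2$ distances.

Bounded convex functions are reduced to Lipschitz ones by a standard covering with Macbeath regions (compare \cite{BL}).

\begin{lemma}\label{macbeath}
The interior of $\Omega$ is covered by countably many parallelepipeds $P_j=T_j(I)$, with $T_j$ affine and $T_j(2I)\subseteq\Omega$, such that
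\[
\sum_j|P_j|\,\phi(|P_j|)\le C_d\int_\Omega\phi(v(x))\,dx
\]
for every positive nonincreasing $\phi$ for which $t\phi(t)$ is nondecreasing.
\end{lemma}

\subsection{Improving the fit near one affine piece}
After rescaling and subtracting an affine function, $f_h$ near one of its pieces is a multiple of
\[
F(y)=\sum_{j=1}^d(|y_j|-1)_+,\qquad y\in3I .
\]
The rescaled design has an intensity with the following property, where $m=nh^d$:
\begin{equation}\label{R}
\mu\text{ is }(Am,Am^{-1/d})\text{-bounded, and }\mu(Q)\ge m|Q|/A\text{ for cubes }Q\subseteq3I\text{ of side}\ge Am^{-1/d}.
\end{equation}
The next three lemmas assume \eqref{R}. The first says that functions with bounded Hessian can correlate with the noise as strongly as Proposition \ref{width} allows.

\begin{lemma}\label{gain}
There is $c_1>0$ such that, for large $m$, the following holds with probability at least $c_1$. Some smooth $g$ supported in $[0,1]^d$ satisfies $-\mathrm{Id}\preceq D^2g\preceq\mathrm{Id}$ and $\ip{g}_I\ge c_1\sigma\omega(m)$.
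\end{lemma}

The second says that convex functions close to $F$ cannot do so. Let $\U_\eta$ be the set of convex functions $u$ on $3I$ with $|u-F|\le\eta$ on $\frac52I$.

\begin{lemma}\label{rigid}
For $0<\eta\le1/8$ and $m$ large (depending on $\eta$),
\[
\E\sup_{u\in\U_\eta}|\ip{u-F}_{2I}|\le C\sigma\eta^{1/3}\omega(m).
\]
\end{lemma}

Together they show that no function close to $F$ can be a least squares fit.

\begin{lemma}\label{improve}
There are $\eta\in(0,1/8]$ and $c_2>0$ such that, for large $m$ and $0<a\le c_2\sigma\rho(m)$, the following holds with probability at least $c_1/2$. For every $u\in\U_\eta$ there is $q\in\C_1^1(2I)$ with $q<u$ on $2I\setminus\frac32I$ and
\[
\sum_{i:Z_i\in2I}\big\{\xi_i-a(\max(u,q)-F)(Z_i)\big\}^2<\sum_{i:Z_i\in2I}\big\{\xi_i-a(u-F)(Z_i)\big\}^2 .
\]
\end{lemma}

For $f_h$ the amplitude is $a=bh^2$. The largest $h$ allowed by $bh^2\le c_2\sigma\rho(nh^d)$ has the order of $h_n$. The LSE then errs by order $a$ near each piece with probability bounded away from zero, and $a^2\asymp\sigma b\rho(n)$.

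\section{Discussion}\label{sec:disc}

\subsection{The shape of the domain}
The exponent $2/d$ in \eqref{V} marks the transition between the behaviour on polytopes and on the ball. Let $\Omega$ be a rescaled product of a $k$-dimensional ball and a $(d-k)$-dimensional cube, with $k\ge2$. The function $v$ is multiplicative under products, and $v(x)\asymp(1-\|x\|)^{(k+1)/2}$ on the $k$-dimensional unit ball. There are three cases for $\C^B(\Omega)$ in random design.
\begin{itemize}
\item If $k\le d-2$, then \eqref{V} holds and the LSE is suboptimal.
\item If $k=d-1$, then $\int v^{-s}<\infty$ exactly when $s<2/d$, and \eqref{upB} gives $R_n=O(n^{-2/d}(\log n)^{3/2})$. For Gaussian errors and uniform design, the minimax risk is at least that on the $(d-1)$-dimensional ball, which is at least of order $n^{-2/d}$ \cite{HW}. So the LSE is optimal up to logarithms.
\item If $k=d$, then \eqref{upB} gives $R_n=O(n^{-2/(d+1)})$. This recovers the optimal rate proved by Kur, Dagan and Rakhlin \cite{KDR}.
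\end{itemize}

\subsection{Rates in the interior of the domain}
Let $U$ be an open set whose closure lies in the interior of $\Omega$. It is covered by finitely many cubes on which $\C^B(\Omega)$ is uniformly Lipschitz. By \eqref{claim} below, the minimax risk over $\C^B(\Omega)$ for the loss $\ell_U^2$ is then $O(n^{-4/(d+4)})$. Theorem \ref{lower} shows that the bounded LSE is suboptimal for this loss on every convex body when $d\ge4$. This includes the ball, where it is optimal for the global loss.

\subsection{Cases that remain open}
For $\C^B(\Omega)$ and $\C(\Omega)$ in fixed design we prove only the lower bound. The upper bound of \cite[Theorem 3.3]{KGGS} for the unrestricted LSE on polytopes exceeds it by logarithmic factors. We do not determine the exact order of $R_n(\C^B(\Omega))$ for all bodies that violate \eqref{V}. The rate at the smooth function $\|x\|^2$, asked for in \cite{KGGS}, is also not settled here.

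\appendix

\bigskip
\noindent\textbf{Tools used in the appendices.} Below, $\varepsilon_1,\varepsilon_2,\dots$ are independent random signs, independent of everything else. We use four published results.
\begin{itemize}
\item \emph{Entropy} \cite{Br}. For every $\epsilon>0$, $\K$ is covered by at most $\exp(C_d\epsilon^{-d/2})$ sup-norm balls of radius $\epsilon$.
\item \emph{Bernstein's inequality.} Consider a sum of independent centred variables, each bounded by $H$, with total variance at most $V$. With probability at least $1-2e^{-t}$, its absolute value is at most $\sqrt{2Vt}+Ht$.
\item \emph{Symmetrization and contraction} \cite[Lemma 6.3, Theorem 4.12]{LT}. For independent processes $W_i$, $\E\sup|\sum_i(W_i-\E W_i)|\le2\E\sup|\sum_i\varepsilon_iW_i|$. If they are centred, then also $\E\sup|\sum_i\varepsilon_iW_i|\le2\E\sup|\sum_iW_i|$. If the $\phi_i$ are $1$-Lipschitz and vanish at $0$, and $T\subset\R^n$ is bounded, then $\E\sup_{t\in T}|\sum_i\varepsilon_i\phi_i(t_i)|\le2\E\sup_{t\in T}|\sum_i\varepsilon_it_i|$.
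\item \emph{Majorizing measures} \cite[Theorem 2.4.1]{Ta}. A bounded set $T\subset\R^N$ has partitions $\mathcal A_k$, $k\ge0$, into at most $2^{2^k}$ sets such that
\[
\sup_{t\in T}\sum_k2^{k/2}\operatorname{diam}\mathcal A_k(t)\le C\,\E\sup_{t\in T}G\cdot t .
\]
Here $\mathcal A_k(t)$ is the cell containing $t$, $G$ is a standard Gaussian vector, and $C$ is absolute.
\end{itemize}
We also use two elementary facts. A function that is convex and bounded by $H$ on $R+\tau I$, with $R$ convex, is $2H/\tau$-Lipschitz on $R$. A Lipschitz convex function on a convex set extends to a convex function on $\R^d$ with the same Lipschitz constant.

\section{Proofs of the minimax rates}\label{app:minimax}

\begin{proof}[Proof of Lemma \ref{macbeath}]
We first show that, for $0<\lambda<1$,
\begin{equation}\label{mac}
y\in x+\lambda K_x\quad\Longrightarrow\quad(1-\lambda)K_x\subseteq K_y\subseteq(1+\lambda)K_x .
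\end{equation}
The first inclusion holds because $y+(1-\lambda)K_x\subseteq x+K_x\subseteq\Omega$ and $K_x$ is symmetric. For the second, let $z\in K_y$. The points $y\pm z$ and $x-(y-x)/\lambda$ lie in $\Omega$. Averaging them with weights $1/(1+\lambda)$ and $\lambda/(1+\lambda)$ gives $x\pm z/(1+\lambda)\in\Omega$.

Take $\lambda=1/(8d)$ and a maximal family of interior points $x_j$ for which the sets $E_j=x_j+\lambda K_{x_j}$ are disjoint. The family is countable. By John's theorem there are symmetric parallelepipeds $\Pi_j$ with $\Pi_j\subseteq K_{x_j}\subseteq d\,\Pi_j$. Put $P_j=x_j+\frac12\Pi_j$, so that the concentric double of $P_j$ lies in $\Omega$.

For an interior point $x$, the set $x+\lambda K_x$ meets some $E_j$. By \eqref{mac}, $K_x\subseteq\frac{1+\lambda}{1-\lambda}K_{x_j}$. Hence $x-x_j\in\frac{2\lambda}{1-\lambda}K_{x_j}\subseteq\frac12\Pi_j$, that is, $x\in P_j$.

Finally let $v_j=v(x_j)$. Then $|P_j|\le v_j$ and $|E_j|=\lambda^dv_j$, and \eqref{mac} gives $v\le2v_j$ on $E_j$. Therefore
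\[
|P_j|\phi(|P_j|)\le2v_j\phi(2v_j)\le2\lambda^{-d}\int_{E_j}\phi(v(x))\,dx .
\]
Sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
Suppose we observe $Y_i=f(Z_i)+\xi_i$ for those $Z_i$ in a set $S\subseteq I$, where $f\in\C_H^H(I)$ and $\mu(S)\le m$. Let $\|\cdot\|$ be the norm of $L_2(S,\mu)$. We construct an estimator $\check f$, bounded by $H$, with
\begin{equation}\label{claim}
\E\|\check f-f\|^2\le C(d,\sigma,H)\min\{m,m^{d/(d+4)}\}.
\end{equation}
For $m\le1$ take $\check f=0$. For $m>1$ we use pairwise robust tests, in the manner of \cite{BBS}.

Let $\mathcal N\subset\C_H^H(I)$ be a sup-norm net of radius $m^{-2/(d+4)}$ with $\log\#\mathcal N\le Cm^{d/(d+4)}$. For $g,g'\in\mathcal N$ put
\[
W_i=\one_S(Z_i)\{(Y_i-g(Z_i))^2-(Y_i-g'(Z_i))^2\}.
\]
With $\Sigma=4\sigma^2+16H^2$,
\[
\sum_i\E W_i=\|g-f\|^2-\|g'-f\|^2,\qquad\sum_i\E W_i^2\le\Sigma\|g-g'\|^2 .
\]
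Let $T(g,g')$ be the sum of the $W_i$ after each is clipped to $[-16\Sigma,16\Sigma]$. Clipping changes the mean of the sum by at most $\|g-g'\|^2/16$. By Bernstein's inequality, $|T-\E T|\le\|g-g'\|^2/16+C\Sigma t$ with probability at least $1-2e^{-t}$. A union bound gives a random variable $r\ge0$, with $\E r\le C\Sigma(1+\log\#\mathcal N)$, such that for all $g,g'\in\mathcal N$
\[
\big|T(g,g')-\|g-f\|^2+\|g'-f\|^2\big|\le\tfrac14\|g-f\|^2+\tfrac14\|g'-f\|^2+r .
\]
Let $\check f$ minimize $\max_{g'}T(g,g')$ over $g\in\mathcal N$, and let $g_0$ be the net point closest to $f$. Then
\[
\tfrac34\|\check f-f\|^2-\tfrac54\|g_0-f\|^2-r\le T(\check f,g_0)\le\max_{g'}T(g_0,g')\le\tfrac54\|g_0-f\|^2+r .
\]
Since $\|g_0-f\|^2\le m^{d/(d+4)}$, this proves \eqref{claim}.

For $\C_L^B(\Omega)$, extend the functions to $I$ and apply \eqref{claim} with $S=\Omega$ and $m=n$.

For $\C_L(\Omega)$, let $\bar Y$ and $\bar\xi$ be averages over the first half of the sample. Apply \eqref{claim} to the second half, with responses $Y_i-\bar Y$, and add $\bar Y$ to the result. If $|\bar\xi|\le L$, then $f-\bar Y\in\C_L^{3L}(\Omega)$ and the bound applies conditionally. Otherwise the loss is at most $C\bar\xi^2$, which has mean $O(1/n)$.

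For $\C^B(\Omega)$, partition the interior of $\Omega$ into Borel sets $S_j\subseteq P_j$. Each $f\circ T_j$ belongs to $\C_{2B}^{B}(I)$. Estimate $f$ on $S_j$ by \eqref{claim}, with $Z_i=T_j^{-1}X_i$ and $m=An|P_j|$. Summing by Lemma \ref{macbeath} gives \eqref{mmB}.

The integrand in \eqref{mmB} is at most $(nv)^{-2/d}$. Under \eqref{V} the integral is thus $O(n^{-1/2})$ for $d=4$, and it is $o(n^{-2/d})$ for $d\ge5$ by dominated convergence. In both cases it is $o(\rho(n))$.

If $\Omega$ is a polytope, triangulate it. Let $x$ have barycentric coordinates $\lambda_0\ge\lambda_1,\dots,\lambda_d$ in one of the simplices $\Delta$. Changing each $\lambda_i$, $i\ge1$, by at most $\lambda_i/d$ keeps the point in $\Delta$. Hence $v(x)\ge|\Delta|\prod_{i=0}^d\lambda_i/C_d$. So $\int_\Omega v^{-s}<\infty$ for every $s<1$, in particular for $s=2/d$ and $s=4/(d+4)$.
\end{proof}

\section{Proofs of the LSE upper bounds}

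\subsection{Proof of Lemma \ref{moreau}}
Let $\prox_f(y)$ be the minimizer in the definition of $Mf(y)$. We recall the following facts from \cite{Mo}. The map $\prox_f$ is $1$-Lipschitz. We have $\prox_f(y)=x$ if and only if $y-x\in\partial f(x)$. The function $Mf$ is differentiable, and its gradient $y-\prox_f(y)$ is $1$-Lipschitz.

Let $\zeta(x)$ be the element of $\partial f(x)$ of least norm, and put $T(x)=x+\zeta(x)$. This Borel map sends $I$ into $2I$, and $\prox_f(T(x))=x$. Thus
\[
Mf(T(x))=f(x)+\tfrac12\|\zeta(x)\|^2,\qquad Mg(T(x))\le g(x)+\tfrac12\|\zeta(x)\|^2 .
\]
With $w=Mf-Mg$ we obtain
\begin{equation}\label{pt}
f(x)-g(x)\le w(T(x)),\qquad T^{-1}(E)\subseteq\prox_f(E)\quad\text{for every set }E .
\end{equation}
A $1$-Lipschitz map does not increase volume, so $|T^{-1}(E)|\le|E|$ for Borel sets $E$. Hence $\int_I(f-g)_+^2\le\int_{2I}w_+^2$. Exchanging $f$ and $g$ and adding proves the first inequality.

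For the second, cover $2I$ by nonoverlapping cubes $Q\subseteq3I$ of side $\delta$. By \eqref{pt}, $T^{-1}(Q)$ has diameter at most $\sqrt d\,\delta$, so $\mu(T^{-1}(Q))\le C_dm\delta^d$. On $Q$ the function $w$ is within $C_d\delta^2$ of an affine function. All norms on the space of affine functions are equivalent, so
\[
\sup_Qw^2\le C_d\Big(\delta^{-d}\int_Qw^2+\delta^4\Big).
\]
Therefore
\[
\int(f-g)_+^2\,d\mu\le\sum_Q\mu(T^{-1}(Q))\sup_Qw^2\le C_dm\Big(\int_{3I}w^2+\delta^4\Big).
\]
Again exchange $f$ and $g$ and add. \qed

\subsection{Proof of Proposition \ref{width}}
In this proof constants depend only on $d$, and $\mu$ is the intensity restricted to $S$. Note that $\mu(S)\le2^dm$. If $m\le4$, the trivial bound $\sigma\mu(S)$ suffices. So let $m>4$. We may increase $\delta$ so that $\delta\ge m^{-1/d}$. Put
\[
K=\lfloor\log_2m\rfloor,\qquad\epsilon_k=2^{-2k/d},\qquad\Gamma=\omega(m)+\sqrt m\log(m\delta^d).
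\]

\emph{Step 1: approximating maps.} We construct maps $\pi_k:\K\to\K$, $0\le k\le K$, such that $\pi_k$ takes at most $\exp(2^{k+1})$ values and, for all $f\in\K$,
\begin{equation}\label{nets}
\|f-\pi_kf\|_\infty\le C\epsilon_k,\qquad\sum_{k=0}^K2^{k/2}\|f-\pi_kf\|_{L_2(\mu)}\le C\Gamma .
\end{equation}
By Bronshtein's theorem, $\K$ has a partition $\mathcal B_k$ into at most $\exp(2^k)$ sets of sup-norm diameter at most $C\epsilon_k$. For $d\ge5$, let $\pi_k$ send each cell to one of its elements. The sum in \eqref{nets} is then at most $C\sqrt m\sum_{k\le K}2^{k(1/2-2/d)}\le C\omega(m)$.

Now let $d=4$. Extend each $f\in\K$ to a convex $1$-Lipschitz function on $\R^4$. Fix a smooth function $\chi$ that equals $1$ on $3I$ and is supported in the interior of $4I$. The functions $\chi\,Mf$ and their weak derivatives up to order two are bounded uniformly in $f$. Their Fourier coefficients on $4I$ therefore satisfy
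\[
\sum_{\nu\in\Z^4}(1+\|\nu\|^2)^2|c_\nu(f)|^2\le C .
\]
Let $c(f)=(c_\nu(f))_{\|\nu\|\le1/\delta}$, viewed as a real vector. The squares of the omitted coefficients sum to at most $C\delta^4$. So Lemma \ref{moreau} and Parseval's identity give
\begin{equation}\label{emb}
\|f-g\|_{L_2(\mu)}\le C\sqrt m\,\big(\|c(f)-c(g)\|+\delta^2\big).
\end{equation}
By the Cauchy--Schwarz inequality, for a standard Gaussian vector $G$,
\[
\E\sup_{f\in\K}G\cdot c(f)\le C\Big(\sum_{\|\nu\|\le1/\delta}(1+\|\nu\|^2)^{-2}\Big)^{1/2}\le C\sqrt{\log(em)} .
\]
Apply the majorizing measure theorem to $c(\K)$. Pull the resulting partitions back to $\K$, intersect the $k$th one with $\mathcal B_k$, and let $\pi_k$ send each cell to one of its elements. The cardinality and sup-norm requirements hold.

Let $K_0=\lfloor\log_2\delta^{-4}\rfloor\le K$. By \eqref{emb}, the terms with $k\le K_0$ in \eqref{nets} sum to at most
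\[
C\sqrt m\,\big(\sqrt{\log(em)}+2^{K_0/2}\delta^2\big)\le C\omega(m).
\]
Each remaining term is at most $C\sqrt m$ by the sup-norm bound, and there are at most $1+\log_2(m\delta^4)$ of them. This proves \eqref{nets}.

\emph{Step 2: chaining.} By symmetrization we may assume that the $\xi_i$ are symmetric. Put $\Delta_0f=\pi_0f$ and $\Delta_kf=\pi_kf-\pi_{k-1}f$. The map $\Delta_k$ takes at most $\exp(2^{k+2})$ values, and the two bounds in \eqref{nets} hold with $\Delta_kf$ in place of $f-\pi_kf$. The remainder satisfies
\[
\E\sup_f|\ip{f-\pi_Kf}_S|\le C\sigma m\epsilon_K\le C\sigma\omega(m).
\]

Let $\lambda=K^{-1/2}$ if $d=4$ and $\lambda=1$ if $d\ge5$. In $\ip{\Delta_kf}_S$, split the errors according to whether $|\xi_i|$ exceeds
\[
\tau_k=\lambda\sigma\sqrt{m2^{-k}} .
\]
For $k\le K$ we have $m\epsilon_k\le m^{1-2/d}\tau_k/(\lambda\sigma)$. Also $\sum_k\tau_k\one\{\tau_k<|\xi_1|\}\le4|\xi_1|$, because the $\tau_k$ decrease geometrically. So the large errors contribute, in expectation, at most
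\[
C\sum_{k\le K}m\epsilon_k\,\E\big[|\xi_1|\one\{|\xi_1|>\tau_k\}\big]\le C\sigma m^{1-2/d}/\lambda\le C\sigma\omega(m).
\]

The truncated errors are centred. Let $t\ge5$. Apply Bernstein's inequality at level $t2^k$ to each value of $\Delta_k$, and take a union bound over these values and over $k$. Outside an event of probability at most $Ce^{-t}$, the truncated errors contribute, for every $f$, at most
\[
Ct\sum_{k\le K}\Big(\sigma2^{k/2}\|\Delta_kf\|_{L_2(\mu)}+2^k\tau_k\epsilon_k\Big)
\le Ct\sigma\Big(\Gamma+\lambda\sqrt m\sum_{k\le K}2^{k/2}\epsilon_k\Big)\le Ct\sigma\Gamma .
\]
Integrating over $t$ completes the proof. \qed

\subsection{Proof of Theorem \ref{upper}}
Write $\ell_n^2(g,f)=n^{-1}\sum_i(g-f)^2(X_i)$. Let $\mathcal H$ be a class of functions bounded by $H$, and suppose that
\begin{equation}\label{W}
\E\sup_{g\in\mathcal H}\Big|\frac1n\sum_i\xi_ig(X_i)\Big|\le\sigma W,\qquad
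\E\sup_{g\in\mathcal H}\Big|\frac1n\sum_i\varepsilon_ig(X_i)\Big|\le W .
\end{equation}
Let $f\in\mathcal H$, and let $\hat g\in\mathcal H$ satisfy the basic inequality
\begin{equation}\label{basic}
\ell_n^2(\hat g,f)\le\frac2n\sum_i\xi_i(\hat g-f)(X_i).
\end{equation}
Then $\E\ell_n^2(\hat g,f)\le4\sigma W$. Symmetrization and contraction give $\E\sup_{g\in\mathcal H}|\ell^2_\Omega(g,f)-\ell_n^2(g,f)|\le32HW$. Hence
\begin{equation}\label{risk}
\E\ell_\Omega^2(\hat g,f)\le(4\sigma+32H)W .
\end{equation}

For $\mathcal H=\C_L^B(\Omega)$, the LSE satisfies \eqref{basic}. Extend the functions to $I$ and apply Proposition \ref{width} with $m=An$ and $\delta=An^{-1/d}$. This gives \eqref{W} with $W=C\rho(n)$.

For $\C_L(\Omega)$ we may assume $f(0)=0$, so that $|f|\le L$. Let $\bar\xi$ be the average error and put $\hat g=\hat f_n-\bar\xi$. The class is closed under adding constants, so the residuals of $\hat f_n$ sum to zero. Thus $\sum_i(\hat g-f)(X_i)=0$, which forces $\hat g\in\C_L^{3L}(\Omega)$. Comparing $\hat f_n$ with $f+\bar\xi$ in the least squares criterion gives \eqref{basic}. Now use \eqref{risk} and $\E\bar\xi^2=\sigma^2/n$.

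For $\mathcal H=\C^B(\Omega)$, partition the interior of $\Omega$ into Borel sets $S_j\subseteq P_j$. The functions $g\circ T_j$ lie in $2B\K$, and the points $T_j^{-1}X_i$ have an $(An|P_j|,0)$-bounded intensity. By Proposition \ref{width} and Lemma \ref{macbeath}, \eqref{W} holds with
\[
W=\frac Cn\sum_j\omega(An|P_j|)\le C\int_\Omega\rho(nv(x))\,dx .
\]
Finally $v\le2^d$, so \eqref{scal} gives $\rho(nv)\le4v^{-2/d}\rho(n)$. \qed

\section{Proofs of the LSE lower bounds}

\subsection{Proof of Lemma \ref{gain}}
Fix a smooth $\psi:\R^d\to[0,1]$ that is compactly supported in $(0,1)^d$ and equals $1$ on $[\frac14,\frac34]^d$. Let $\D_j$ be the set of dyadic subcubes of $[0,1]^d$ of side $2^{-j}$. For such a cube $Q$, let $\psi_Q$ be $\psi$ translated and dilated to $Q$. Put $S_Q=\ip{\psi_Q}_I$, and let $s_Q\in\{-1,1\}$ be its sign.

Let $J$ be the largest integer with $2^{-J-1}\ge Am^{-1/d}$. For $Q\in\D_j$ with $j\le J$, we claim that
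\begin{equation}\label{SQ}
\E S_Q^2\le A\sigma^2m2^{-jd},\qquad\E|S_Q|\ge c\sigma\sqrt{m2^{-jd}} .
\end{equation}
The first bound is immediate from \eqref{R}. For the second, let $N$ count the points in the concentric subcube of $Q$ of half the side. By \eqref{R}, $\E N\ge m2^{-(j+1)d}/A\ge1$. As $N$ is a sum of independent indicators, $\E N^2\le2(\E N)^2$. H\"older's inequality then gives $\E\sqrt N\ge\sqrt{\E N/2}$. By symmetrization, Jensen's inequality and Khintchine's inequality,
\[
\E|S_Q|\ge\tfrac12\E\Big|\sum_i\varepsilon_i|\xi_i|\psi_Q(Z_i)\Big|\ge\tfrac12\kappa\sigma\,\E\Big|\sum_i\varepsilon_i\psi_Q(Z_i)\Big|\ge c\sigma\,\E\sqrt N .
\]
This proves \eqref{SQ}.

We now construct a random $g$ with the required support and Hessian, such that $V=\ip{g}_I$ satisfies
\begin{equation}\label{PZ}
V\ge0,\qquad\E V\ge c\sigma\omega(m),\qquad\E V^2\le C\sigma^2\omega(m)^2 .
\end{equation}
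The lemma then follows from the Paley--Zygmund inequality.

\emph{The case $d\ge5$.} Take $g=c\,4^{-J}\sum_{Q\in\D_J}s_Q\psi_Q$. The supports are disjoint, so the Hessian bound holds if $c$ is small. Since $V=c\,4^{-J}\sum_Q|S_Q|$ and $2^J\asymp m^{1/d}$, \eqref{PZ} follows from \eqref{SQ}.

\emph{The case $d=4$.} Here $J\asymp\log m$. Matrices carry the Frobenius norm and inner product. Put
\[
H_j=4^{-j}\sum_{Q\in\D_j}s_QD^2\psi_Q,\qquad H_{<j}=\sum_{i<j}H_i,\qquad H=H_{<J}.
\]
For any choice of signs, $H_j$ is bounded by $C$, is $C2^j$-Lipschitz, and has mean zero on each cube of $\D_j$. This has two consequences.
\begin{itemize}
\item[(a)] For $i<j$ we have $|\int H_i\cdot H_j|\le C2^{i-j}$. Hence $\int\|H\|^2\le CJ$.
\item[(b)] On a cube $Q\in\D_j$ with $j<J$, the function $H_{<j}$ oscillates by at most $C$ and has the same average as $H$.
\end{itemize}

Let $\Lambda\ge1$ be a constant to be chosen. Call a dyadic cube \emph{good} if the average of $H$ over it, and over each of its dyadic ancestors, has norm at most $\Lambda\sqrt J$. The maximal cubes on which the average has larger norm do not overlap. On each such cube $Q$ we have $\int_Q\|H\|^2\ge\Lambda^2J|Q|$. By (a), their total volume is at most $C/\Lambda^2$. So at most $C\Lambda^{-2}16^j$ cubes of $\D_j$ fail to be good. Define
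\[
\tilde g=\sum_{j<J}4^{-j}\sum_{Q\in\D_j\text{ good}}s_Q\psi_Q .
\]

Let $x$ be a point of $[0,1]^4$ on no dyadic boundary. If no good cube contains $x$, then $D^2\tilde g(x)=0$. Otherwise let $Q\in\D_j$ be the smallest good cube with $j<J$ that contains $x$. All its ancestors are good, so $D^2\tilde g(x)=H_{<j}(x)+H_j(x)$. By (b), this has norm at most $\Lambda\sqrt J+C$. By continuity the bound holds everywhere. Thus $g=\tilde g/((\Lambda+C)\sqrt J)$ has the required Hessian, and
\[
V=\frac1{(\Lambda+C)\sqrt J}\sum_{j<J}4^{-j}\sum_{Q\in\D_j\text{ good}}|S_Q| .
\]
The good cubes depend on the data, but the bound on the number of other cubes is deterministic. So the Cauchy--Schwarz inequality and \eqref{SQ} give
\[
\E\sum_{Q\in\D_j\text{ good}}|S_Q|\ge\sum_{Q\in\D_j}\E|S_Q|-\Big(C\Lambda^{-2}16^j\sum_{Q\in\D_j}\E S_Q^2\Big)^{1/2}\ge\Big(c-\frac C\Lambda\Big)\sigma4^j\sqrt m .
\]
Choosing $\Lambda$ large gives $\E V\ge c\sigma\sqrt{mJ}$. Minkowski's inequality and \eqref{SQ} give $\E V^2\le C\sigma^2mJ$. This is \eqref{PZ}. \qed

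\subsection{Proof of Lemma \ref{rigid}}
Fix a box $R\subseteq2I$ with shortest side $r>0$, and map it onto $I$ by a diagonal affine map. A cube of side at least $\delta_R=2Am^{-1/d}/r$ in the new coordinates corresponds to a box with all sides at least $Am^{-1/d}$. Covering that box by cubes of side $Am^{-1/d}$ shows that the new intensity is $(Am|R|,\delta_R)$-bounded. The quantity $m\delta_R^d$ does not depend on $m$, and $\sqrt m=o(\omega(m|R|))$. So for $m$ large, depending on $R$, Proposition \ref{width} gives
\begin{equation}\label{box}
\E\sup_{f\in\C_H^H(R)}|\ip{f}_S|\le C\sigma H\omega(m|R|)\qquad\text{for Borel sets }S\subseteq R .
\end{equation}

Let $\tau=\eta^{2/3}\le1/4$. The hyperplanes $y_j=\pm1\pm\tau$ cut $2I$ into $5^d$ boxes. Assign each boundary point to one of the boxes containing it. There are two kinds of boxes.

If $R$ does not meet a hyperplane $y_j=\pm1$, then $F$ is affine on $R+\tau I\subseteq\frac52I$. On that set $u-F$ is convex and bounded by $\eta$. So $u-F\in\C_H^H(R)$ with $H=2\eta/\tau$, and by \eqref{box} this box contributes at most $C\sigma(\eta/\tau)\omega(m)$.

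Every other box has $|R|\le C\tau$. Both $u$ and $F$ are convex and bounded by $C$ on $\frac52I$, hence $C$-Lipschitz on $2I$. By \eqref{box} and \eqref{scal}, such a box contributes at most $C\sigma\sqrt\tau\,\omega(m)$.

Since $\eta/\tau=\sqrt\tau=\eta^{1/3}$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{improve}}
Put $\theta=1/(8d+8)$ and $q_0(y)=\theta(2+\|y\|^2/2)$. Then $2\theta\le q_0\le1/4$ on $2I$. We take $\eta\le\theta$. Let
\[
W=\sup_{u\in\U_\eta}|\ip{(q_0-u)_+}_{2I}| .
\]
The difference $(q_0-u)_+-(q_0-F)_+$ at $Z_i$ is a $1$-Lipschitz function of $(u-F)(Z_i)$ that vanishes at zero. Symmetrize, and apply the contraction principle conditionally on the $\xi_i$ and $Z_i$. Then apply Lemma \ref{rigid} to the errors $\varepsilon_i\xi_i$. This gives
\[
\E W\le C\sigma\sqrt m+C\sigma\eta^{1/3}\omega(m),
\]
where the first term accounts for the fixed function $(q_0-F)_+$.

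Fix $\eta$ small and then take $m$ large. By Markov's inequality, $W\le\theta c_1\sigma\omega(m)/2$ with probability at least $1-c_1/4$. Likewise, for a suitable constant $C_1$, the number $N$ of points in $2I$ is at most $C_1m$ with probability at least $1-c_1/4$. With probability at least $c_1/2$, both bounds hold and the function $g$ of Lemma \ref{gain} exists. We work on this event.

Since $g$ vanishes outside $[0,1]^d$ and has Hessian bounded by $1$, we have $|g|\le1/2$ and $\|\nabla g\|\le1$. So $q=q_0+\theta g$ is convex and $1$-Lipschitz on $2I$, with $\theta\le q\le1/2$.

Let $u\in\U_\eta$. On $2I\setminus\frac32I$ we have $u\ge\frac12-\eta>q_0=q$, as required. On $[0,1]^d$ we have $u\le\eta\le\min(q_0,q)$, and elsewhere $g=0$. Hence, on all of $2I$,
\[
p:=\max(u,q)-u=(q_0-u)_++\theta g,\qquad0\le p\le1 .
\]
In particular $\ip{p}_{2I}\ge\theta c_1\sigma\omega(m)/2$. Replacing $u$ by $u+p$ lowers the sum of squares by
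\[
2a\ip{p}_{2I}-a^2\sum_{i:Z_i\in2I}\{2p(u-F)+p^2\}(Z_i)\ \ge\ a\{\theta c_1\sigma\omega(m)-3aC_1m\}.
\]
This is positive when $0<a\le c_2\sigma\rho(m)$ with $c_2=\theta c_1/(4C_1)$. \qed

\subsection{Proof of Theorem \ref{lower}}
One more lemma turns a deviation at a point into a deviation on a cube.

\begin{lemma}\label{spread}
Let $0<\eta\le1/8$ and $s=\eta/(5d+3)$. If $u$ is convex on $3I$ and $u\notin\U_\eta$, then $|u-F|>s$ throughout some cube of side $s$ in $3I$.
\end{lemma}

\begin{proof}
Suppose that every such cube contains a point where $|u-F|\le s$. Call these points close. Note that $F$ is $1$-Lipschitz for the $\ell_1$ norm.

If $y+sI\subseteq3I$, choose a close point in each of the $2^d$ cubes of side $s$ that have $y$ as a vertex. No hyperplane strictly separates $y$ from these points, so $y$ lies in their convex hull. Hence $u(y)\le F(y)+(d+1)s$.

For $y\in\frac52I$, choose a close point $y'\in y+sI$ and put $y''=2y'-y$. The upper bound just proved applies at $y''$. By convexity,
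\[
u(y)\ge2u(y')-u(y'')\ge2F(y')-F(y'')-(d+3)s\ge F(y)-(5d+3)s .
\]
Thus $u\in\U_\eta$, a contradiction.
\end{proof}

Take $\eta$ and $c_2$ from Lemma \ref{improve}, and let $\gamma=c_2/2$. Write $h=h_n$, $a=bh^2$ and $m=nh^d$. Then $h\to0$ and $m=n^{1/2+o(1)}$. For large $n$, \eqref{rho} gives $\rho(m)\ge\rho(n)/(2h^2)$. By the definition of $h_n$,
\[
a\le c_2\sigma\rho(m),\qquad a^2=\gamma\sigma b\rho(n).
\]

Consider the blocks $D_z=z+3hI$, with $z\in8h\Z^d$, that are contained in $U$. They are disjoint, and for large $n$ there are at least $|U|(8h)^{-d}/2$ of them. Fix one. The points $Z_i=(X_i-z)/h$ satisfy \eqref{R}, by (D). The slope of $\varphi_h$ increases by $h$ at each knot, so
\[
f(z+hy)=\alpha(y)+aF(y),\qquad y\in3I,
\]
for an affine function $\alpha$. Write $\hat f=\hat f_n(\F)$, and define a convex function $u$ on $3I$ by $\hat f(z+hy)=\alpha(y)+au(y)$. The residual at a design point in the block is then $\xi_i-a(u-F)(Z_i)$.

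Suppose that the event of Lemma \ref{improve} occurs and that $u\in\U_\eta$. With $q$ as in that lemma, define
\[
\tilde f(z+hy)=\alpha(y)+a\max\{u(y),q(y)\}\qquad(y\in2I),
\]
and let $\tilde f=\hat f$ elsewhere. We check that $\tilde f\in\F$.
\begin{itemize}
\item The function $\tilde f$ equals $\hat f$ outside $z+\frac32hI$. On $z+2hI$ it is the maximum of $\hat f$ and the convex function $\beta(z+hy)=\alpha(y)+aq(y)$. So $\tilde f$ is locally convex, hence convex.
\item The function $\beta$ has Lipschitz constant at most $b+a/h\le2b\le L$. So $\tilde f$ is $L$-Lipschitz if $\hat f$ is.
\item We have $\beta\le f+a\le2b\le B$ and $\tilde f\ge\hat f$. So $\tilde f$ is bounded by $B$ if $\hat f$ is.
\end{itemize}
By Lemma \ref{improve}, $\tilde f$ has a strictly smaller sum of squares than $\hat f$. This contradicts the definition of the LSE.

Hence $u\notin\U_\eta$ with probability at least $c_1/2$. In that case Lemma \ref{spread} gives a cube of side $sh$ in $D_z$ on which $|\hat f-f|>as$. For large $n$ we have $sh\ge An^{-1/d}$, so (D) yields
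\[
\E_f\,\ell^2_{D_z}(\hat f,f)\ge\frac{c_1}2\,a^2s^2\,\frac{(sh)^d}A .
\]
Summing over the blocks gives $\E_f\ell_U^2(\hat f,f)\ge c|U|a^2=c\gamma\sigma b|U|\rho(n)$. \qed

\subsection{Proof of Corollary \ref{single}}
Choose $r>0$ with $[0,r]^d\subseteq\Omega$. For $k\ge1$ let $J_k=[2^{-k}r,2^{1-k}r]$, and let $U_k$ be the $d$th Cartesian power of the open middle half of $J_k$. Choose $n_1<n_2<\cdots$ so large that Theorem \ref{lower} applies to $U_k$ with $n=n_k$, and so that $h_{n_k}\le|J_k|/8$ and $\epsilon_{n_k}\le|U_k|/k$.

Start from $t^2/4$. For each $k$, replace it by its chord between every two consecutive odd multiples of $h_{n_k}$ that lie in $J_k$. The resulting function $\varphi$ is convex. The function $f(x)=b\sum_j\varphi(x_j)$ belongs to $\C_b^b(\Omega)$, by the same bounds as for $f_h$, and it agrees with $f_{h_{n_k}}$ on $U_k$. By Theorem \ref{lower}, the risk at $f$ with $n_k$ observations is at least
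\[
c\sigma b|U_k|\rho(n_k)\ge c\sigma b\,k\,\epsilon_{n_k}\rho(n_k).
\]
Let $k\to\infty$. \qed

\end{document}
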